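\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{assumption}[theorem]{Assumption}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\numberwithin{equation}{section}

\begin{document}

\title[Stability and undecidability of phaseless sampling]{Stability and Undecidability of Phaseless Sampling for Real-Valued Signals with Finite Rate of Innovation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A discrete set is a phaseless sampling set if the magnitudes of the samples taken on it determine the magnitude of a signal everywhere. We study the problem of finding all such sets for real-valued signals with finite rate of innovation (FRI). We characterize them by a complement property and show that this property is always local. As a consequence, every periodic phaseless sampling set is Lipschitz stable in magnitude and allows reconstruction with linear complexity. Our main result is that no finite test can replace this characterization. For tensor-product splines of every order $N\ge2$ in every dimension $d\ge2$, no algorithm decides whether a given periodic set is a phaseless sampling set, or whether it is stable for compactly supported signals. In dimension one, explicit counting conditions are known. The proof encodes Wang tilings in the factorizations of a periodic piecewise polynomial into two splines.
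\end{abstract}

\section{Introduction}

Consider real-valued signals on $\R^d$ of the form
\begin{equation}\label{model}
f=\sum_{\lambda\in\Lambda}c_\lambda\phi_\lambda,\qquad c_\lambda\in\R,
\end{equation}
where $\Phi=(\phi_\lambda)_{\lambda\in\Lambda}$ is a locally finite family of compactly supported functions. They form a linear space $V(\Phi)$, which is a standard model for signals with finite rate of innovation \cite{CS,VMB}. The basic example is the space $V_{N,d}$ of tensor-product splines of order $N$ with integer knots.

For $f\in V(\Phi)$ and a discrete set $\Gamma\subset\R^d$, put
\[
{\mathcal M}_f=\{g\in V(\Phi):|g|=|f|\text{ on }\R^d\},\quad
{\mathcal M}_{f,\Gamma}=\{g\in V(\Phi):|g|=|f|\text{ on }\Gamma\}.
\]
We call $\Gamma$ a \emph{phaseless sampling set} if ${\mathcal M}_{f,\Gamma}={\mathcal M}_f$ for every $f\in V(\Phi)$. Cheng and Sun \cite{CS} described ${\mathcal M}_f$ through the connected components of a graph, and they asked the following \cite[Question 1.3]{CS}.

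\begin{question}\label{q1}
Which discrete sets are phaseless sampling sets?
\end{question}

In dimension one much is known. Thakur \cite{Thakur} showed that twice the Nyquist rate suffices for bandlimited signals, and shift-invariant spaces were treated in \cite{CCSW}. For the spline spaces $V_{N,1}$, W.~Sun \cite{WSun} gave a complete answer in terms of the numbers of samples in intervals with integer endpoints. In higher dimensions, the sets constructed in \cite{CJS,CS} are unions of clusters, each of which does phase retrieval on its own patch. In Section \ref{sec:char} we answer Question \ref{q1} for every generator and every dimension. Theorem \ref{thm:char} shows that $\Gamma$ is a phaseless sampling set if and only if it has a complement property, and that finitely many samples then control the magnitude on each compact set.

Phase retrieval by frames in an infinite-dimensional Hilbert space is never uniformly stable for the signal itself \cite{CCD}. The estimate that one can hope for concerns magnitudes,
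\begin{equation}\label{stab}
\big\||f|-|g|\big\|_{L^p(\R^d)}\le C\,\big\||f|-|g|\big\|_{\ell^p(\Gamma)}.
\end{equation}
In \cite{CS} it is proved for $p=\infty$ and for the clustered sets above, together with a reconstruction algorithm of linear complexity.

\begin{question}\label{q2}
Which sampling sets allow stable and fast reconstruction?
\end{question}

In Section \ref{sec:stab} we show that in the periodic case uniqueness is enough. \emph{Every} periodic phaseless sampling set satisfies \eqref{stab} for all $1\le p\le\infty$ and admits an algorithm of linear complexity, see Theorems \ref{thm:stab} and \ref{thm:alg}. Theorem \ref{thm:beurling} characterizes stability in the uniform norm.

A periodic set is specified by finitely many points. When signs are measured, whether it is a set of stable sampling for $V_{N,d}$ is settled by the rank of a finite matrix of trigonometric polynomials. The criterion in \cite{WSun} is also a finite test for periodic sets. One would like such a test for phaseless sampling of images.

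\begin{question}\label{q3}
Is there a finite test for periodic phaseless sampling sets in dimension $d\ge2$?
\end{question}

The main result of this paper, Theorem \ref{thm:main}, says that there is none. For all $N\ge2$ and $d\ge2$, \emph{it is undecidable whether a periodic set is a phaseless sampling set for $V_{N,d}$, and whether it satisfies \eqref{stab} for compactly supported signals.} This holds already for bilinear and for bicubic splines in the plane. Thus the criterion in \cite{WSun} has no checkable multivariate analogue of any kind, and the size of the window in our local criterion has no computable bound. There is also a periodic set that determines the magnitude of every periodic spline, of whatever period, and yet is neither a phaseless sampling set nor stable.

We place the samples on the zero set of a periodic piecewise polynomial $q$, in such a way that any ambiguity must satisfy $f^2-g^2=\text{const}\cdot q$. Ambiguities then correspond to factorizations $q=uv$ into two splines. On each square of a coarse grid the two factors can be exchanged, and these exchanges must be compatible around the corners. The compatibility conditions are rich enough to express any tiling problem. Finite-dimensional phaseless reconstruction is known to be NP-hard \cite{FMNW}. We are not aware of an earlier undecidability result for phase retrieval.

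Section \ref{sec:prelim} fixes notation and lists the results that we quote. Sections \ref{sec:char} and \ref{sec:stab} deal with Questions \ref{q1} and \ref{q2}. Section \ref{sec:height} converts a problem about height functions on a grid into a phaseless sampling problem, and Section \ref{sec:undec} answers Question \ref{q3}. The reduction from tilings to height functions is in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

The following hypothesis is in force throughout. It does not include any form of linear independence.

\begin{assumption}
The functions $\phi_\lambda$, $\lambda\in\Lambda$, are real-valued, continuous and compactly supported. Every bounded set meets only finitely many of their supports and contains only finitely many points of $\Gamma$.
\end{assumption}

The coefficients in \eqref{model} are arbitrary. The pair $(\Phi,\Gamma)$ is \emph{periodic with period $L$} if both $V(\Phi)$ and $\Gamma$ are invariant under translations by $L\Z^d$. For spline spaces, periods are always integers.

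With $u=f+g$ and $v=f-g$ we have
\begin{equation}\label{min}
\big||f|-|g|\big|=\min(|u|,|v|).
\end{equation}
Hence $\Gamma$ is a phaseless sampling set if and only if, for $u,v\in V(\Phi)$,
\begin{equation}\label{product}
uv=0\ \text{ on }\Gamma\quad\Longrightarrow\quad uv\equiv0 .
\end{equation}

Let $\ell_0(\Lambda)$ be the space of finitely supported sequences. It contains the vectors $\Phi(x)=(\phi_\lambda(x))_{\lambda\in\Lambda}$. For $E\subset\R^d$, let $S(E)$ be the linear span of $\Phi(E)$. This space is finite-dimensional when $E$ is bounded. Every linear functional on $\ell_0(\Lambda)$ is given by a sequence, and so defines a signal. Therefore
\begin{equation}\label{dual}
\Phi(x)\in S(E)\iff\text{every signal that vanishes on $E$ vanishes at $x$.}
\end{equation}

Let $B$ be the cardinal B-spline of order $N\ge2$, with support $[0,N]$, and put $m=N-1$. The space $V_{N,d}$ is generated by the functions $\prod_iB(x_i-k_i)$, $k\in\Z^d$. A \emph{cell} is a cube $k+[0,1]^d$. We use the following classical facts \cite{Schoenberg,SW}.
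\begin{itemize}
\item[(B1)] $B>0$ on $(0,N)$, and its integer shifts sum to $1$. We have $B(x)=x^m/m!$ on $[0,1]$ and $B(x)=(N-x)^m/m!$ on $[m,N]$. The $N$ shifts that are not identically zero on a cell form a basis of the polynomials of degree at most $m$ on that cell.
\item[(B2)] All zeros of the polynomial $\sum_kB(k)z^k$ are real and nonpositive.
\item[(B3)] If $t_0<\dots<t_n$ and $k<t_k<k+N$ for all $k$, then the matrix $(B(t_j-k))_{0\le j,k\le n}$ is invertible.
\end{itemize}

A \emph{Wang tile} is a unit square with colored sides. A finite set of tiles \emph{tiles the plane} if translates of its members can be placed on all squares of the grid with matching colors on common sides. Berger \cite{Berger} proved that from any Turing machine one can compute a tile set that tiles the plane if and only if the machine never halts. He also found a tile set that tiles the plane but has no periodic tiling. See also \cite{Robinson}.

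\section{Phaseless sampling sets and the complement property}\label{sec:char}

In this section $\Gamma$ need not be periodic. Condition (ii) below adapts the complement property of Balan, Casazza and Edidin \cite{BCE}. The passage from (iii) to (iv) is the partition argument of \cite{BW,BCMN}.

\begin{theorem}\label{thm:char}
The following statements are equivalent.
\begin{itemize}
\item[(i)] $\Gamma$ is a phaseless sampling set for $V(\Phi)$.
\item[(ii)] For every partition $\Gamma=\Gamma_1\cup\Gamma_2$ we have $\Phi(\R^d)\subset S(\Gamma_1)\cup S(\Gamma_2)$.
\item[(iii)] For every compact set $K$ there is a finite set $W\subset\Gamma$ such that $\Phi(K)\subset S(W_1)\cup S(W_2)$ for every partition $W=W_1\cup W_2$.
\item[(iv)] For every compact set $K$ there are a finite set $W\subset\Gamma$ and a constant $C_0$ such that
\begin{equation}\label{local}
\max_K\big||f|-|g|\big|\le C_0\max_W\big||f|-|g|\big|,\qquad f,g\in V(\Phi).
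\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Suppose that $\Phi(x)$ lies in neither span. By \eqref{dual} there are signals $u$ and $v$, vanishing on $\Gamma_1$ and $\Gamma_2$ respectively, with $u(x)=v(x)=1$. This contradicts \eqref{product}.

(ii)$\Rightarrow$(iii). Fix a partition $\pi=(\Gamma_1,\Gamma_2)$. The spaces $S(K)\cap S(\Gamma_i)$ are finite-dimensional. So there is a finite set $W^\pi\subset\Gamma$ with $S(K)\cap S(\Gamma_i)\subset S(W^\pi\cap\Gamma_i)$ for $i=1,2$. By (ii),
\[
\Phi(K)\subset S(W^\pi\cap\Gamma_1)\cup S(W^\pi\cap\Gamma_2).
\]
The partitions that agree with $\pi$ on $W^\pi$ form an open subset of the compact space $\{1,2\}^\Gamma$. Finitely many of these open sets cover the space, and the union $W$ of the corresponding sets $W^\pi$ has the required property.

(iii)$\Rightarrow$(iv). The set $\Phi(K)$ is bounded in a finite-dimensional space, and $W$ has finitely many subsets. So there is $C_0$ with the following property. Whenever $x\in K$, $W'\subset W$ and $\Phi(x)\in S(W')$, we can write $\Phi(x)=\sum_{\gamma\in W'}a_\gamma\Phi(\gamma)$ with $\sum|a_\gamma|\le C_0$. Given $u$ and $v$, let $W_1=\{\gamma\in W:|u(\gamma)|\le|v(\gamma)|\}$ and $W_2=W\setminus W_1$. For each $x\in K$, either $|u(x)|\le C_0\max_{W_1}|u|$ or $|v(x)|\le C_0\max_{W_2}|v|$. Now use \eqref{min}.

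The implication (iv)$\Rightarrow$(i) is immediate.
\end{proof}

\section{Stable reconstruction from periodic sets}\label{sec:stab}

In this section $(\Phi,\Gamma)$ is periodic with period $L$, and $K=[0,L]^d$.

\begin{theorem}\label{thm:stab}
If $\Gamma$ is a phaseless sampling set, then there is a constant $C$ such that \eqref{stab} holds for all $f,g\in V(\Phi)$ and all $1\le p\le\infty$.
\end{theorem}

\begin{proof}
Take $W$ and $C_0$ from \eqref{local}. By periodicity, \eqref{local} holds with $K+Lk$ and $W+Lk$ for every $k\in\Z^d$. This settles $p=\infty$. For $p<\infty$, sum the $p$-th powers over $k$. Each point of $\Gamma$ lies in at most $\#W$ of the sets $W+Lk$, so $C=C_0\max(1,L^d\#W)$ works.
\end{proof}

Suppose now that $\Gamma$ is a phaseless sampling set and that we observe $z(\gamma)=|f(\gamma)|+\eta(\gamma)$, $\gamma\in\Gamma$, with bounded noise $\eta$. The following procedure is modelled on the MAPS algorithm of \cite{CCSW,CJS,CS}, with the windows $W+Lk$ in place of the clusters. Step 1 applies to every generator. Steps 2 and 3 are stated for $V_{N,d}$ and use a threshold $\varepsilon\ge0$.

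\begin{itemize}
\item[1.] For each $k\in\Z^d$, find $g_k\in V(\Phi)$ and signs $s_\gamma$ that minimize
\[
\sum_{\gamma\in W+Lk}|g_k(\gamma)-s_\gamma z(\gamma)|^2.
\]
\item[2.] For a cell $Q\subset K+Lk$, let $\Lambda_Q$ index the B-splines that are not identically zero on $Q$. Let $c_{Q,\lambda}$, $\lambda\in\Lambda_Q$, be the coefficients of $g_k$. Choose signs $\delta_Q$ so that
\[
\delta_Q\delta_{Q'}c_{Q,\lambda}c_{Q',\lambda}>0\quad\text{whenever }\lambda\in\Lambda_Q\cap\Lambda_{Q'}\text{ and }|c_{Q,\lambda}|>2\varepsilon .
\]
\item[3.] For each $\lambda$, pick a cell $Q$ with $\lambda\in\Lambda_Q$ and set $d_\lambda=\delta_Qc_{Q,\lambda}$. Return $g=\sum_\lambda d_\lambda\phi_\lambda$.
\end{itemize}

Step 1 consists of $2^{\#W}$ linear least squares problems of fixed size for each $k$. Step 2 is a breadth-first search in a graph of bounded degree. So, for a fixed $\Gamma$, processing $M$ cells takes $O(M)$ operations.

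\begin{theorem}\label{thm:alg}
There is a constant $A$, depending only on $\Phi$ and $\Gamma$, with the following properties. For every $k$ we have $\big||g_k|-|f|\big|\le A\|\eta\|_\infty$ on $K+Lk$. If $V(\Phi)=V_{N,d}$ and $\varepsilon\ge A\|\eta\|_\infty$, then Step 2 has a solution, and every output satisfies
\[
\big\||g|-|f|\big\|_\infty\le5\varepsilon .
\]
\end{theorem}

\begin{proof}
Comparison with $f$ shows that the minimum in Step 1 is at most $\#W\|\eta\|_\infty^2$. Hence $\big||g_k|-|f|\big|\le(1+\sqrt{\#W})\|\eta\|_\infty$ on $W+Lk$, and the first assertion follows from \eqref{local}.

Polynomials $u,v$ of degree at most $m$ in each variable satisfy $\|u\|\|v\|\le A'\|uv\|$, where the norm is the maximum over a cell and $A'$ depends only on $N$ and $d$. This follows by compactness, since a product of nonzero polynomials is nonzero. Consequently $\min(\|u\|,\|v\|)\le A'\|\min(|u|,|v|)\|$. We apply this to $g_k\pm f$ and use (B1). After enlarging $A$, we obtain signs $\sigma_Q$ with
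\[
|\sigma_Qc_{Q,\lambda}-c_\lambda|\le\varepsilon,\qquad\lambda\in\Lambda_Q .
\]
If $|c_{Q,\lambda}|>2\varepsilon$, then $|c_\lambda|>\varepsilon$, so $\sigma_{Q'}c_{Q',\lambda}$ has the sign of $c_\lambda$ whenever $\lambda\in\Lambda_{Q'}$. Thus $\delta_Q=\sigma_Q$ solves Step 2.

For any solution of Step 2 and any $\lambda\in\Lambda_Q\cap\Lambda_{Q'}$, we have $|\delta_Qc_{Q,\lambda}-\delta_{Q'}c_{Q',\lambda}|\le4\varepsilon$. Indeed, either both terms have modulus at most $2\varepsilon$, or they have the same sign and their moduli differ by at most $2\varepsilon$. Hence $|d_\lambda-\delta_Q\sigma_Qc_\lambda|\le5\varepsilon$ on $\Lambda_Q$. By (B1), $|g-\delta_Q\sigma_Qf|\le5\varepsilon$ on $Q$.
\end{proof}

Stability in the uniform norm is itself a uniqueness property. The next result follows the pattern of Beurling's theorem on weak limits \cite{Beurling}, although here the signals $f$ and $g$ may be unbounded.

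\begin{theorem}\label{thm:beurling}
The following are equivalent.
\begin{itemize}
\item[(a)] There is a constant $C$ such that \eqref{stab} holds with $p=\infty$ whenever $f,g\in V(\Phi)$ and $|f|-|g|$ is bounded.
\item[(b)] If $f,g\in V(\Phi)$ and $|f|-|g|$ is bounded and vanishes on $\Gamma$, then $|f|\equiv|g|$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (a) implies (b). If (a) fails, then by scaling and translation we find signals $u_n,v_n$ such that $\mu_n=\min(|u_n|,|v_n|)$ satisfies
\[
\mu_n\le1\ \text{ on }\R^d,\qquad\sup_\Gamma\mu_n\to0,\qquad\max_K\mu_n\ge1/2 .
\]
Regard the coefficient sequence of $u_n$ as a functional on $\ell_0(\Lambda)$, and take limits along a fixed free ultrafilter. Let $X$ be the subspace on which the limit is finite, and $X_0\subset X$ the subspace on which it is zero. Define $Y$ and $Y_0$ in the same way from $v_n$.

Since $S(K)$ is finite-dimensional, the inclusion $\Phi(K)\subset X_0\cup Y_0$ would give $\lim\max_K\mu_n=0$. So there is $x_0$ with $\Phi(x_0)\notin X_0\cup Y_0$. Extend the two limit functionals from $X$ and $Y$ to $\ell_0(\Lambda)$, with nonzero values at $\Phi(x_0)$. They define signals $u$ and $v$ with $u(x_0)v(x_0)\ne0$. At each point $x$, either $\mu_n(x)=|u_n(x)|$ along the ultrafilter, or $\mu_n(x)=|v_n(x)|$ along it. Hence $\min(|u|,|v|)$ is at most $1$ everywhere and vanishes on $\Gamma$. By \eqref{min}, this contradicts (b).
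\end{proof}

\section{Phaseless sampling and height functions}\label{sec:height}

In this section $d=2$ and $T=2N+1$. Let $P=\{z\in\Z^2:z_1+z_2\text{ is even}\}$, and join $z,z'\in P$ when $z-z'=(\pm1,\pm1)$. The resulting graph ${\mathcal G}$ is a rotated square grid. A \emph{length assignment} is a function $\ell$ from its edges to $\{0,1,2,4\}$. A \emph{height function} for $\ell$ is a map $h:P\to\R$ with
\[
|h(z)-h(z')|=\ell(zz')\quad\text{for every edge }zz'.
\]

A \emph{block} is a square $Tk+[0,T]^2$, $k\in\Z^2$. Each block $R$ has exactly two corners $Tz,Tz'$ in $TP$, and they are opposite. We always write $Tz$ for the lower one, and we put $\ell_R=\ell(zz')$. This identifies blocks with edges of ${\mathcal G}$. The \emph{type} of $R$ consists of $\ell_R$ and the direction of $z'-z$, so there are eight types.

\begin{theorem}\label{thm:height}
For every $N\ge2$ there are eight finite subsets of $(0,T)^2$, one for each type and all with algebraic coordinates, having the following property. Given $\ell$, form $\Gamma_\ell$ by placing in each block the translate of the set of its type. Then there is a continuous function $q$ that vanishes on $\Gamma_\ell$, is not identically zero on any edge of a cell, and is periodic when $\ell$ is, such that:
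\begin{itemize}
\item[(i)] If $\ell$ has a height function $h$, then $q=uv$ for some $u,v\in V_{N,2}$. Their coefficients are bounded if $h$ is bounded.
\item[(ii)] If $u,v\in V_{N,2}$, $uv=0$ on $\Gamma_\ell$ and $uv\not\equiv0$, then $\ell$ has a height function. It is periodic if $u$ is periodic.
\end{itemize}
In particular, $\Gamma_\ell$ is a phaseless sampling set if and only if $\ell$ has no height function.
\end{theorem}

To prove Theorem \ref{thm:height}, we need one auxiliary spline. Call an integer $k$ \emph{inner} if $k\in\{0,\dots,T-N\}+T\Z$. This means that $B(\cdot-k)$ is supported in an interval $[Tj,T(j+1)]$. Let ${\mathcal S}$ be the space of $T$-periodic univariate splines of order $N$. Let ${\mathcal S}_0$ be its subspace in which only inner indices have nonzero coefficients. Put
\[
{\mathcal W}={\mathcal S}_0\otimes{\mathcal S}+{\mathcal S}\otimes{\mathcal S}_0,\qquad
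\chi(x,y)=\sum_{k,l\text{ inner}}B(x-k)B(y-l).
\]
The function $\chi$ is positive inside each block and zero on its boundary. An edge of a cell is \emph{inner} if it does not lie on the boundary of a block. A polynomial in two variables is \emph{good} if it has degree exactly $m$ in each variable and is irreducible over $\C$. A good polynomial cannot vanish identically on a horizontal or vertical segment.

\begin{lemma}\label{lem:w}
There is $w\in{\mathcal W}$ with rational coefficients such that
\begin{itemize}
\item[(a)] $w$ takes both signs on every cell;
\item[(b)] $w$ is a good polynomial on every cell;
\item[(c)] $w$ and $\chi$ are linearly independent on every inner edge.
\end{itemize}
\end{lemma}

\begin{proof}
By periodicity there are only finitely many conditions. We show that (a) holds on a nonempty open subset of ${\mathcal W}$, and that (b) and (c) fail only on proper algebraic subsets.

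(a) Evaluation at the points of $\Z/T\Z$ is given on ${\mathcal S}$ by a circulant matrix. Its eigenvalues are $\sum_kB(k)\zeta^k$ with $\zeta^T=1$. They are nonzero by (B2), because $T$ is odd. So arbitrary values can be interpolated.

Let $I=\{0,2,\dots,2m-2\}$, and list $\{0,\dots,T-1\}\setminus I$ as $t_0<\dots<t_{T-N}$. Then $k+1\le t_k\le k+m$. Let ${\mathcal S}_1$ be the $m$-dimensional subspace of ${\mathcal S}$ that vanishes at all $t_k$. By (B3), ${\mathcal S}={\mathcal S}_0\oplus{\mathcal S}_1$, and so
\[
{\mathcal S}\otimes{\mathcal S}={\mathcal W}\oplus({\mathcal S}_1\otimes{\mathcal S}_1).
\]
The last summand vanishes on $(\Z/T\Z)^2\setminus I^2$. Hence an element of ${\mathcal W}$ can take arbitrary values on that set.

Represent residues modulo $T$ by $2m,\dots,2m+T-1$, and give the vertex $(i,j)$ the sign $(-1)^{i+j}$. Every cell of the torus then has two vertices of each sign, except the cell $[2m-1,2m]^2$, whose four vertices are positive. Reverse the sign at $(2m,2m)$. No two elements of $I\cup\{2m\}$ are adjacent modulo $T=2m+3$, so each cell has at most one vertex in $I^2\cup\{(2m,2m)\}$. Thus every cell has vertices of both signs outside $I^2$. Interpolating these signs gives (a), which is an open condition.

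(b) A polynomial of bidegree at most $(m,m)$ fails to be good exactly when it is a product of polynomials of bidegrees at most $(i,j)$ and $(m-i,m-j)$, for some $(i,j)\ne(0,0),(m,m)$. These products form an algebraic set, namely the cone over a finite union of images of products of projective spaces. It therefore suffices to find, for each cell, one element of ${\mathcal W}$ that is good on it.

For $0\le i\le T-1$, at least one of $i$ and $i-m$ is inner. By (B1), the restriction of ${\mathcal S}_0$ to $[i,i+1]$ contains $X^m$, where $X=x-i$ or $X=i+1-x$. The restriction of ${\mathcal S}$ contains all polynomials of degree at most $m$. With $Y$ defined in the same way, the restriction of ${\mathcal W}$ to a cell contains
\[
(1+Y^m)X^m+Y^m .
\]
This polynomial is good. Indeed, its two coefficients in $\C[Y]$ are coprime, and Eisenstein's criterion applies to the reversed polynomial in $X$ at any root of $1+Y^m$.

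(c) Some element of ${\mathcal S}_0$ is nonzero at each integer outside $T\Z$. So the restriction of ${\mathcal W}$ to an inner edge contains all polynomials of degree at most $m$, a space of dimension at least two. Since $\chi\not\equiv0$ on the edge, (c) fails only on a proper subspace.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:height}]
\emph{The local factors.} Expand $w$ in B-splines. In each nonzero term at least one of the two indices is inner. If both are inner, the term is supported in one block $R$, and we let $w_R$ be the sum of these terms. Define $\chi_R$ from $\chi$ in the same way. If exactly one index is inner, the term is supported in two adjacent blocks, and we attach it to their common side. Each side has exactly one endpoint in $TP$. For $z\in P$, let $\psi_z$ be the sum of the terms attached to the four sides that end at $Tz$.

On a block $R$ we then have $w=\psi_z+\psi_{z'}+w_R$, and all other $\psi$'s vanish there. On the two sides of $R$ that end at $Tz$ we have $w=\psi_z$, while $\psi_{z'}$, $w_R$ and $\chi_R$ vanish. The same holds with $z$ and $z'$ exchanged.

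For rational numbers $\delta>0$ and $t>1$, define on $R$
\begin{equation}\label{UV}
\begin{aligned}
U_R&=t^{\ell_R}\psi_z+t^{-\ell_R}\psi_{z'}+w_R,\\
V_R&=t^{-\ell_R}\psi_z+t^{\ell_R}\psi_{z'}+w_R+\delta\chi_R .
\end{aligned}
\end{equation}
Up to translation, this pair depends only on the type of $R$. For $t=1$ it equals $(w,w+\delta\chi)$. We first choose $\delta$ small and then $t$ close to $1$. By Lemma \ref{lem:w}, for all eight types:
\begin{itemize}
\item $U_R$ and $V_R$ are good and take both signs on every cell of $R$;
\item $U_R$ and $V_R$ are linearly independent on every inner edge of $R$.
\end{itemize}
Every cell has an inner edge, so $U_R$ and $V_R$ are not proportional on any cell.

Set $q=U_RV_R$ on $R$. On the boundary of every block $q=w^2$, so $q$ is well defined and continuous. It is not identically zero on any edge of a cell, and it is periodic when $\ell$ is.

\emph{The samples.} In the interior of each cell of $R$, choose $8m^2+1$ zeros of $U_R$ and $8m^2+1$ zeros of $V_R$. We can take them with algebraic coordinates, because there are infinitely many disjoint segments with rational endpoints at which the given polynomial has opposite signs. We make this choice once for each type. It defines the eight sets, and $q$ vanishes on $\Gamma_\ell$.

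\emph{Proof of (i).} Let $h$ be a height function. For a block $R$, put $(a_R,b_R)=(w_R,w_R+\delta\chi_R)$ if $h(z)\ge h(z')$, and exchange these two entries otherwise. Define
\[
u=\sum_{z\in P}t^{2h(z)}\psi_z+\sum_Rt^{h(z)+h(z')}a_R,\quad
v=\sum_{z\in P}t^{-2h(z)}\psi_z+\sum_Rt^{-h(z)-h(z')}b_R .
\]
Both belong to $V_{N,2}$, and their coefficients are bounded if $h$ is. On $R$, with $\kappa=t^{h(z)+h(z')}$, the pair $(u,v)$ equals $(\kappa U_R,\kappa^{-1}V_R)$ in the first case and $(\kappa V_R,\kappa^{-1}U_R)$ in the second. Thus $uv=q$.

\emph{Proof of (ii).} Let $uv=0$ on $\Gamma_\ell$, and fix a cell $Q\subset R$. On $Q$, the product $uv$ is a polynomial of total degree at most $4m$. It has more than $8m^2$ zeros in common with the irreducible polynomial $U_R$, whose total degree is at most $2m$. By B\'ezout's theorem, $U_R$ divides $uv$. So does $V_R$, which is not proportional to $U_R$. Since $uv$ has degree at most $2m$ in each variable,
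\[
uv=\lambda_Q\,q\quad\text{on }Q
\]
for a constant $\lambda_Q$. Both $uv$ and $q$ are continuous, and $q$ is not identically zero on any edge. So all $\lambda_Q$ are equal. Their common value is nonzero because $uv\not\equiv0$.

Neither $u$ nor $v$ can be divisible by both $U_R$ and $V_R$ on $Q$, since each has degree at most $m$ in each variable. By unique factorization, $u$ is a nonzero multiple of $U_R$ or of $V_R$ on $Q$. Two adjacent cells of $R$ share an inner edge, on which $U_R$ and $V_R$ are independent. So the choice of factor and the multiple are the same on both cells. We conclude that on the whole block
\[
u=\alpha_RU_R\quad\text{or}\quad u=\alpha_RV_R,\qquad\alpha_R\ne0 .
\]
By \eqref{UV}, $u=\alpha_Rt^{\pm\ell_R}w$ on the two sides of $R$ that end at $Tz$, and $u=\alpha_Rt^{\mp\ell_R}w$ on the two that end at $Tz'$. Also, $w\not\equiv0$ on each side. Going around $Tz$ through its four blocks, we find one constant $\kappa_z\ne0$ with $u=\kappa_zw$ on all four sides that end at $Tz$. For every edge $zz'$ we have $\kappa_z/\kappa_{z'}=t^{\pm2\ell(zz')}$. Therefore
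\[
h(z)=\tfrac12\log_t|\kappa_z|
\]
is a height function, and it is periodic if $u$ is.

The last assertion of the theorem follows from (i), (ii) and \eqref{product}.
\end{proof}

\section{Undecidability of phaseless sampling}\label{sec:undec}

A periodic set with algebraic coordinates can be given to an algorithm as its period together with its points in one period. The following is our main theorem.

\begin{theorem}\label{thm:main}
Let $N\ge2$ and $d\ge2$. There is an algorithm that assigns to each finite set ${\mathcal T}$ of Wang tiles a periodic set $\Gamma=\Gamma({\mathcal T})\subset\R^d$ with algebraic coordinates, such that the following hold.
\begin{itemize}
\item[(i)] If ${\mathcal T}$ does not tile the plane, then $\Gamma$ is a phaseless sampling set for $V_{N,d}$, and \eqref{stab} holds for all $1\le p\le\infty$.
\item[(ii)] If ${\mathcal T}$ tiles the plane, then there are bounded $f,g\in V_{N,d}$ with
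\[
{\mathcal M}_f=\{\pm f\},\qquad g\ne\pm f,\qquad|f|=|g|\ \text{ on }\Gamma .
\]
Moreover, for every $1\le p\le\infty$ and every $C$, some compactly supported signals violate \eqref{stab}.
\item[(iii)] If ${\mathcal T}$ has no periodic tiling, then any two periodic signals in $V_{N,d}$ with equal magnitudes on $\Gamma$ have equal magnitudes everywhere.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:undec}
Fix $N\ge2$, $d\ge2$ and $1\le p\le\infty$. Each of the following properties of a periodic set $\Gamma$ is undecidable:
\begin{itemize}
\item[(a)] $\Gamma$ is a phaseless sampling set for $V_{N,d}$;
\item[(b)] every bounded $f\in V_{N,d}$ with ${\mathcal M}_f=\{\pm f\}$ is determined among bounded signals, up to a sign, by its magnitudes on $\Gamma$;
\item[(c)] the estimate \eqref{stab} holds with some constant for all $f,g\in V_{N,d}\cap L^p$, or for all compactly supported $f,g\in V_{N,d}$.
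\end{itemize}
Property {\rm(a)} is many-one equivalent to the halting problem. Moreover, no computable function $F$ has the property that every phaseless sampling set $\Gamma({\mathcal T})$ of period $L$ satisfies Theorem \ref{thm:char}{\rm(iii)} with
\[
K=[0,L]^d,\qquad W=\Gamma({\mathcal T})\cap[-F(L),F(L)]^d .
\]
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, each property holds for $\Gamma({\mathcal T})$ exactly when ${\mathcal T}$ does not tile the plane. Berger's theorem then reduces the halting problem to it.

For given $K$ and $W$, the condition in Theorem \ref{thm:char}(iii) is a first-order statement about real numbers with algebraic parameters. It is decidable by Tarski's theorem. By periodicity, (a) holds if and only if this condition holds for $K=[0,L]^d$ and some $W$. Testing larger and larger windows therefore halts exactly when (a) holds. A computable bound on the window would decide (a).
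\end{proof}

Taking a tile set that tiles the plane only aperiodically, we obtain a failure that no periodized model detects.

\begin{corollary}
For all $N\ge2$ and $d\ge2$ there is a periodic set that determines the magnitude of every periodic signal in $V_{N,d}$ among periodic signals, but is not a phaseless sampling set and satisfies \eqref{stab} for no $p$.
\end{corollary}

\begin{remark}\rm
The sets $\Gamma({\mathcal T})$ present no difficulty when signs are measured. By the B\'ezout argument above, the samples in any one cell determine a spline on that cell. Theorem \ref{thm:main} concerns exact decisions about arbitrary periodic sets. It leaves room for sufficient conditions, such as those in \cite{CJS,CS}, and for results about generic sets. For signals in $L^2$ it shows that stability is undecidable. We do not prove that uniqueness alone is undecidable in that class.
\end{remark}

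The remaining ingredient is combinatorial and is proved in Appendix \ref{app}.

\begin{proposition}\label{prop:tiles}
From a finite tile set ${\mathcal T}$ one can compute a periodic length assignment $\ell$ with the following properties. If ${\mathcal T}$ tiles the plane, then $\ell$ has a bounded height function. If $\ell$ has a height function, then ${\mathcal T}$ tiles the plane. If $\ell$ has a periodic height function, then ${\mathcal T}$ has a periodic tiling.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\ell$ from Proposition \ref{prop:tiles}, and let
\[
\Gamma=\Gamma_\ell\times\big(\tfrac1{2m}\Z\big)^{d-2}.
\]
The eight sets in Theorem \ref{thm:height} depend only on $N$, so $\Gamma$ is computable from ${\mathcal T}$.

Suppose that $u,v\in V_{N,d}$, $uv=0$ on $\Gamma$ and $uv\not\equiv0$. On each cell, $uv$ has degree at most $2m$ in each variable, and each closed unit interval with integer endpoints contains $2m+1$ points of $\frac1{2m}\Z$. Hence $uv$ is not identically zero on some plane $\R^2\times\{x'\}$ with $x'\in(\frac1{2m}\Z)^{d-2}$. The restrictions of $u$ and $v$ to this plane belong to $V_{N,2}$. By Theorem \ref{thm:height}(ii) and Proposition \ref{prop:tiles}, ${\mathcal T}$ tiles the plane, and it has a periodic tiling if $u$ is periodic. Together with \eqref{product} and Theorem \ref{thm:stab}, this proves (i) and (iii).

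Now suppose that ${\mathcal T}$ tiles the plane. Theorem \ref{thm:height}(i) gives splines $u,v$ with bounded coefficients and $uv=q$. We regard all three functions as constant in the last $d-2$ variables. Neither $u$ nor $v$ vanishes identically on a facet of a cell, because $q$ does not. So, for all but countably many $c\ne0$, the signal $f=cu+v$ is not identically zero on any facet. Any signal with the same magnitude as $f$ equals $\pm f$ on each cell, and the signs agree across facets. Thus ${\mathcal M}_f=\{\pm f\}$. The signal $g=cu-v$ satisfies $f^2-g^2=4cq$, which vanishes on $\Gamma$ but not everywhere.

Finally, let $\theta$ be a Lipschitz function that equals $1$ on $[-1,1]^d$ and $0$ outside $[-2,2]^d$. Multiply the coefficients of index $k$ in $u$ and $v$ by $\theta(k/n)$, and call the resulting splines $u_n$ and $v_n$. They are supported in a cube of side $O(n)$. Since the coefficients are bounded,
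\[
u_n=\theta(\cdot/n)u+O(1/n),\qquad v_n=\theta(\cdot/n)v+O(1/n)
\]
uniformly. Hence $\mu_n=\min(|u_n|,|v_n|)$ is $O(1/n)$ on $\Gamma$, and
\[
\|\mu_n\|_{\ell^p(\Gamma)}=O(n^{d/p-1}).
\]
On $[-n+N,n-N]^d$ we have $u_n=u$ and $v_n=v$, so $\mu_n\ge|q|/\max(\|u\|_\infty,\|v\|_\infty)$ there. As $q$ is continuous, periodic and nonzero, $\|\mu_n\|_{L^p}\ge c'n^{d/p}$ for some $c'>0$ and all large $n$. By \eqref{min}, the signals $(u_n\pm v_n)/2$ violate \eqref{stab} once $n$ is large. This proves (ii).
\end{proof}

\appendix
\section{Tilings and height functions}\label{app}

Here we prove Proposition \ref{prop:tiles}. For finite graphs, the existence of a height function is the line embedding problem, which Saxe \cite{Saxe} proved NP-complete. Its planar dual is a flow orientation problem of the kind used by Garg and Tamassia \cite{GT}. Step 1 uses the standard reduction to one-in-three satisfiability, which goes back to Schaefer \cite{Schaefer}. We need a periodic version of these reductions with bounded solutions. All constructions below are invariant under $\Z^2$ and are specified by finite data.

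\smallskip
\emph{Step 1: from tiles to equations.} Introduce a Boolean variable for each statement ``tile $\tau$ occupies position $k$''. The tiling rules become the translates of finitely many clauses. With the usual auxiliary variables, each clause may be taken to have three literals.

Let ${\mathrm R}(a,b,c)$ mean that exactly one of $a,b,c$ is true. The clause $a\vee b\vee c$ holds if and only if there are $p_1,\dots,p_4$ with
\[
{\mathrm R}(\neg a,p_1,p_2),\qquad{\mathrm R}(p_2,b,p_3),\qquad{\mathrm R}(p_3,p_4,\neg c).
\]
We replace each clause in this way.

Now let all variables take values in $\{-1,1\}$. Add variables $\sigma_k,\sigma'_k$, $k\in\Z^2$, with the equations
\[
2\sigma_k+2\sigma'_k=0,\qquad2\sigma_{k+e_i}+2\sigma'_k=0\quad(i=1,2).
\]
They force all $\sigma_k$ to have one value $\sigma$, and we call a variable true if it equals $\sigma$. Negation is expressed by $2a+2a'=0$, and ${\mathrm R}(a,b,c)$ is expressed by $a+b+c+\sigma_k=0$. We obtain a periodic system of equations
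\begin{equation}\label{four}
x_1+x_2+x_3+x_4=0,\qquad x_i\in\{-1,1\},
\end{equation}
in which a variable may be repeated and each variable occurs finitely often. The system is solvable if and only if ${\mathcal T}$ tiles the plane, and a periodic solution gives a periodic tiling.

\smallskip
\emph{Step 2: from equations to flows.} An orientation of a graph with weighted edges is \emph{balanced} if the incoming and outgoing weights are equal at every node.

For each equation $E$ in \eqref{four}, take two nodes $E^+$ and $E^-$. For each of the four occurrences of variables in $E$, join $E^+$ to $E^-$ by a directed path of weight $2$, which we call a wire. List the occurrences of each variable in some order, consistently with translations. For each two consecutive occurrences, let their wires merge at a new node, share one directed edge of weight $4$, and separate at a second new node.

At a new node the weights are $2,2,4$. Balance there forces all three edges to follow the direction of the wires, or all three to oppose it. Thus each wire is oriented entirely forward or entirely backward, and all wires of one variable agree. Balance at $E^+$ and $E^-$ is then the equation $E$. So balanced orientations correspond to solutions of \eqref{four}.

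\smallskip
\emph{Step 3: removing crossings.} Draw this graph periodically in the plane with polygonal edges in general position. Wherever two edges of the same weight $c\in\{2,4\}$ cross, replace a short piece of one of them by two parallel strands of weight $c/2$. Balance at the two new nodes forces both strands to follow the edge that they replace.

Now only edges of different weights cross, and we make each crossing a node. For positive $c\ne c'$, an identity $\pm c\pm c\pm c'\pm c'=0$ requires each pair of equal terms to cancel. So balance at a crossing means that both edges keep their directions through it.

We have obtained a periodic plane graph with degrees at most $4$ and weights in $\{1,2,4\}$, whose balanced orientations still correspond to solutions of \eqref{four}. Let the edges leave each node in distinct coordinate directions, and approximate them by staircase paths on a sufficiently fine square grid. The graph is then drawn periodically along grid edges, with paths that meet only at their endpoints. Balance at an intermediate point of a path preserves its direction. Give weight $0$ to all unused grid edges.

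\smallskip
\emph{Step 4: from flows to heights.} The dual of the square grid is a square grid, which we identify with ${\mathcal G}$. Let $\ell$ assign to each edge of ${\mathcal G}$ the weight of the edge that it crosses. This is a periodic length assignment.

Given a height function, orient each edge of positive weight so that the higher face is on its left. The differences of $h$ around a node sum to zero, so this orientation is balanced. It is periodic if $h$ is. This proves the last two assertions of the proposition.

Conversely, a tiling gives a solution of \eqref{four} and hence a balanced orientation. The resulting flow is a sum $\sum_EF_E$, where $F_E$ sends $\pm2$ units along each of the four wires of $E$, divided equally between parallel strands. By the equation $E$, the flow $F_E$ is conserved at every node. It is supported in a box of bounded size. Hence it is the difference across edges of a function $h_E$ on faces, which vanishes outside that box and is bounded uniformly in $E$. By periodicity, each face lies in a bounded number of these boxes. Thus $h=\sum_Eh_E$ is a bounded height function for $\ell$. \qed

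\end{document}
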